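\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{\rm\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\rm\bf Proposition}
\newtheorem{lemma}[theorem]{\rm\bf Lemma}
\newtheorem{corollary}[theorem]{\rm\bf Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}

\title[Minimal flows in infinite genus]{Dense leaves, twisting numbers and minimal flows for surfaces of infinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We construct on every connected surface of infinite genus, orientable or not and with any space of ends, a complete real-analytic flow all of whose orbits are dense. In the non-orientable case this proves a conjecture of Esp\'in Buend\'ia, Peralta-Salas and Soler L\'opez, and it completes the list of surfaces that carry a minimal flow. The flow preserves a finite area and has no other invariant measure up to scale. All but countably many of its time-$t$ maps are minimal diffeomorphisms. The main step threads the leaves of a compact piece onto a single 2-sided curve and gives that curve a small twisting number, a parameter which a 1-sided curve does not have.
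\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A flow or a diffeomorphism is \emph{minimal} if each of its orbits is dense.\footnote{Orbit always means full orbit. On a non-compact surface one cannot ask that every forward orbit be dense.} The surfaces that carry a minimal flow have been determined in the orientable case and in the non-orientable case of finite genus. The purpose of this paper is to treat the remaining case. Esp\'in Buend\'ia, Peralta-Salas and Soler L\'opez \cite{EPS} conjectured that every non-orientable surface of infinite genus without boundary carries a minimal flow, and we prove their conjecture.

We shall see that the flow can be taken to be real-analytic, to preserve a finite area, and to be uniquely ergodic. We shall also deduce that every surface of infinite genus carries a minimal diffeomorphism. The construction makes no distinction between surfaces with finitely and with infinitely many cross caps, and it applies to orientable surfaces as well.

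The difficulty in the non-orientable case comes from 1-sided curves. The holonomy of a 1-sided closed leaf reverses a transversal, so such a leaf survives every small perturbation. Scharlemann \cite{Scharlemann} found the corresponding phenomenon in the space of measured foliations of a compact surface. Nogueira \cite{Nogueira} showed that almost every interval exchange with flips has a periodic orbit, and Danthony and Nogueira \cite{DN} showed that almost every measured foliation of a compact non-orientable surface has a compact leaf. One therefore cannot obtain minimality by choosing gluing parameters at random. In infinite genus this obstruction has to be avoided infinitely many times.

Our way around it is taken from Papadopoulos and Penner \cite{PP}. They assemble a measured foliation of a possibly non-orientable surface from foliated pieces with boundary, and they show that a 2-sided curve contributes a twisting number to the gluing while a 1-sided curve contributes none. We use this principle, rather than their coordinate theorems, as follows. Suppose that a compact piece of the surface is foliated by arcs. We cut it into narrow strips and join the strips end to end, through handles lying outside the piece, into one closed ribbon. If the ribbon were a M\"obius band, its return map would have the form $x\mapsto a-x$, and a closed leaf would appear. We arrange that it is an annulus. It then has a twisting number, and making this number small and non-zero forces the leaves to spiral many times through the whole piece without closing up. A few more bands take care of the leaves near the edges of the strips. The result is a larger compact piece foliated by arcs, and the construction can be repeated.

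Let us recall the earlier work. Smith and Thomas \cite{ST} studied the surfaces that carry a flow with at least one dense orbit. Beni\`ere \cite{Beniere} proved that every non-compact orientable surface of positive genus carries a minimal flow. Guti\'errez, Hector and L\'opez \cite{GHL} constructed foliations with non-trivial recurrence on surfaces of infinite genus by suspending exchanges of infinitely many intervals.

The closest work to ours is \cite{EPS}. It settles the non-orientable case of finite genus, gives an example of a minimal flow on a non-orientable surface of infinite genus, and states the conjecture. As far as we know, the general case has remained open since.

Two devices used below are not new. Building an infinite interval exchange by lengthening towers is the method of cutting and stacking; see Arnoux, Ornstein and Weiss \cite{AOW}, and Lindsey and Trevi\~no \cite{LT} for the associated flat surfaces. Creating planar ends by removing a closed set that meets each orbit at most once goes back to \cite{Beniere,EPS}. What we add is a way to make \emph{every} leaf dense, in the presence of flips, while prescribing the topology of the surface.

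The plan is the following. Section \ref{s:results} states the results. Section \ref{s:bands} introduces the compact foliated pieces and finds the 2-sided curve. Section \ref{s:twist} carries out the twisting, Section \ref{s:topology} controls the topology, and Section \ref{s:ergodic} proves minimality and unique ergodicity for surfaces without planar ends. Section \ref{s:apps} collects some remarks and questions. Planar ends are added in Appendix \ref{app:planar}, and the time change that makes the flow complete is given in Appendix \ref{app:time}.

\section{Background and Statements of Results}\label{s:results}

Surfaces are Hausdorff and second countable. The surface $S$ is always connected and without boundary. The genus of a compact non-orientable surface is its number of cross caps, and $S$ has \emph{infinite genus} if it contains compact subsurfaces of arbitrarily large genus. An end of $S$ is \emph{planar} if it has a neighborhood that embeds in the plane. Homeomorphic surfaces are real-analytically diffeomorphic, so we only need to identify surfaces up to homeomorphism.

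A \emph{flat structure} will mean an atlas whose transition maps have the form
\[
(x,y)\mapsto(\pm x+a,\;y+b).
\]
It determines an area, a vector field $Y=\partial/\partial y$ without zeros, and a \emph{vertical foliation} by the orbits of $Y$, with transverse measure $|dx|$. There are no singular points.

\begin{theorem}[Minimal foliations]\label{thm:fol}
Every surface $S$ of infinite genus has a flat structure of finite area in which every vertical leaf is dense. Up to scale, $|dx|$ is the only locally finite invariant transverse measure of the vertical foliation.
\end{theorem}

\begin{theorem}[Minimal flows]\label{thm:flow}
Every surface $S$ of infinite genus carries a complete real-analytic minimal flow $(\phi_t)$. This flow preserves a finite measure $m$ with positive real-analytic density, and every locally finite invariant measure is a multiple of $m$.
\end{theorem}

\begin{corollary}[Classification]
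A connected surface without boundary carries a smooth minimal flow if and only if it is one of the following:
\begin{enumerate}[\rm(i)]
\item the torus;
\item a non-compact orientable surface of genus at least $1$;
\item a non-compact non-orientable surface of genus at least $4$.
\end{enumerate}
Infinite genus is allowed in {\rm(ii)} and {\rm(iii)}.
\end{corollary}

\begin{proof}
A closed surface with a flow without fixed points is a torus or a Klein bottle, and on the Klein bottle such a flow has a periodic orbit \cite{Kneser}. The torus carries irrational linear flows. A non-compact orientable surface carries a minimal flow exactly when its genus is positive \cite{Beniere}. A non-compact non-orientable surface of finite genus does so exactly when its genus is at least $4$ \cite{EPS}. Theorem \ref{thm:flow} covers the rest.
\end{proof}

\begin{corollary}[Minimal diffeomorphisms]\label{cor:diffeo}
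For the flow of Theorem \ref{thm:flow}, the diffeomorphism $\phi_t$ is minimal for all but countably many $t$.
\end{corollary}

\begin{proof}
The measure $m$ is ergodic for the flow because it is unique. A flow that is ergodic for a finite measure has ergodic time-$t$ map for all but countably many $t$ \cite{PS}. Fix such a $t>0$, and let $E$ be a non-empty closed $\phi_t$-invariant set.

The set $\bigcup_{0\le u\le t}\phi_u(E)$ is closed and invariant under the flow, so it is all of $S$. Hence, for each $z\in S$, the closed set
\[
A(z)=\{u\in\R/t\Z:\phi_u(z)\in E\}
\]
is non-empty. The function $z\mapsto\dist(0,A(z))$ is lower semicontinuous and $\phi_t$-invariant, so it equals a constant $\kappa$ almost everywhere. By Fubini's theorem there is a point $z$ with $\dist(u,A(z))=\kappa$ for almost every $u$, and hence for every $u$. Taking $u\in A(z)$ gives $\kappa=0$. Thus $E$ has full measure. Since $E$ is closed and $m$ has full support, $E=S$.
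\end{proof}

\section{Band Systems}\label{s:bands}

Let $\C=\R/\Z$. A \emph{band} is an isometry $b:J\to J'$ between proper closed arcs of $\C$ of positive length with rational endpoints. We call $J$ its \emph{upper foot} and $J'$ its \emph{lower foot}, and we call $b$ a \emph{flip} if it reverses orientation. A \emph{band system} $T$ is a finite non-empty set of bands whose upper feet are pairwise disjoint and whose lower feet are pairwise disjoint. We regard $T$ as a partially defined injective map of $\C$. It is \emph{acyclic} if there is a bound on the number of points in its orbits, where an orbit is followed in both directions for as long as it is defined and has no periodic points.

To $T$ we associate a compact flat surface $K(T)$. Start with an annulus $\C\times[-r,r]$, where $0<r<1$. For each band $b:J\to J'$, attach a rectangle of width $|J|$ and height $3-2r$. Its lower side is glued to $J\times\{r\}$ and its upper side to $J'\times\{-r\}$, so that the vertical segment leaving at $(y,r)$ returns at $(b(y),-r)$. Then $T$ is the first return map of the vertical flow to $\C=\C\times\{0\}$, and the return time is $3$. The value of $r$ matters only in Section \ref{s:topology}.

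The boundary of $K(T)$ consists of the vertical sides of the rectangles and of \emph{upper} and \emph{lower free arcs}, which are the parts of $\C\times\{r\}$ and $\C\times\{-r\}$ not covered by feet. Each boundary circle contains a side of a rectangle, and hence contains both an upper and a lower free arc. Its \emph{flux} is the total length of its upper free arcs minus the total length of its lower free arcs. We say that $T$ is \emph{balanced} if every boundary circle has flux zero.

Suppose that a new band is attached with both feet on one boundary circle. It is \emph{untwisted} if its union with a collar of that circle is orientable, and \emph{twisted} otherwise. For given feet, one of the two possible isometries is untwisted and the other is twisted. An untwisted band divides the circle into two. A twisted band leaves a single circle and adds a cross cap.

A \emph{widening} of $T$ extends every band by a positive rational amount on each of its two sides. A \emph{connection} is an orbit segment $y_0,\dots,y_k$, with $k\geq0$, such that $y_0$ is an endpoint of a lower foot and $y_k$ is an endpoint of an upper foot.

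\begin{lemma}\label{lem:widen}
Let $T$ be acyclic. Every sufficiently small widening of $T$ is an acyclic band system, with the same boundary circles and the same fluxes. There are arbitrarily small widenings without connections.
\end{lemma}

\begin{proof}
The feet are closed, so a limit of orbit segments of smaller and smaller widenings is an orbit segment of $T$. Hence small widenings are acyclic. Widening one side of a band shortens an upper and a lower free arc of the same circle by the same amount, so the fluxes do not change.

Choose an integer $q$ such that all endpoints of feet lie in $q^{-1}\Z$. Then every widening of $T$ preserves the distance to $q^{-1}\Z$. Widen the sides by small amounts that are pairwise distinct. The two ends $y_0$ and $y_k$ of a connection have the same distance to $q^{-1}\Z$, so they belong to the same side of the same band. That band sends $y_k$ to $y_0$. This gives a periodic point, which is impossible.
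\end{proof}

\begin{lemma}\label{lem:small}
Let $T$ be acyclic, and let $c,c'$ be boundary circles of $K(T)$, possibly equal. Each of the following can be done so that the new system is acyclic.
\begin{enumerate}[\rm(i)]
\item Add a band with upper foot on $c$ and lower foot on $c'$, which is a flip or not, as we choose.
\item Add an untwisted band that divides $c$ into two circles, one of which has flux zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a rational point $v$ in a lower free arc of $c'$. Its orbit is finite, so there is a rational point $u$ in an upper free arc of $c$ which is not on this orbit. Orbits starting near $v$ stay near the orbit of $v$, so they avoid a neighborhood of $u$. Take small feet of equal length around $u$ and $v$. Then no orbit crosses the new band twice.

(ii) Take a side of a rectangle lying on $c$, and add a thin band parallel to it at a small distance. The new system is a restriction of a small widening of $T$, so it is acyclic. The circle between the two parallel bands has one upper and one lower free arc, and these have equal length.
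\end{proof}

We now look for the 2-sided curve. Let $T$ be acyclic and balanced, without connections. Let $\delta=1/q$, where $q$ is any integer for which all endpoints of feet lie in $\delta\Z$. The components of $\C\setminus\delta\Z$ are \emph{cells}. A \emph{strip} is a maximal sequence of cells, each of which is mapped onto the next by $T$. Every cell belongs to exactly one strip. The first cell of a strip is its \emph{bottom} and lies over a lower free arc. The last cell is its \emph{top} and lies under an upper free arc.

Let $y$ be a point of $\C$. Follow $y$ forward for as long as it lies in the interior of an upper foot, and call the resulting point $y^+$. Define $y^-$ in the same way, going backward. Since there is no connection,
\begin{equation}\label{eq:free}
y^+\text{ lies in no upper foot, or }y^-\text{ lies in no lower foot.}
\end{equation}

Let $\G_0$ be the directed graph whose vertices are the boundary circles of $K(T)$ and whose edges are the strips, each directed from the circle at its bottom to the circle at its top. A transverse orientation of a strip, together with the upward direction, orients the strip as a surface. It therefore induces a boundary orientation on the circle at each of its ends. Let $\G$ be the directed graph whose vertices are the oriented boundary circles and whose edges are the transversely oriented strips. It is a double cover of $\G_0$.

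\begin{lemma}\label{lem:euler}
There is a closed directed walk in $\G$ whose projection to $\G_0$ passes over every strip exactly twice.
\end{lemma}

\begin{proof}
Consider two cells with a common endpoint $y$. By (\ref{eq:free}), their strips either end side by side on one upper free arc or begin side by side on one lower free arc. So these strips share a vertex of $\G_0$. Since $\C$ is connected and every vertex lies on an edge, $\G_0$ is connected.

Since $T$ is balanced, every vertex of $\G_0$ has as many incoming as outgoing edges. The same is then true in $\G$, so each component of $\G$ has an Euler circuit. A component covers $\G_0$ with degree two or one. Take its Euler circuit in the first case, and this circuit traversed twice in the second.
\end{proof}

An Euler circuit of $\G_0$ itself might describe a 1-sided curve. Passing to $\G$ is what makes the curve 2-sided.

\section{Twisting Along a 2-Sided Curve}\label{s:twist}

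A finite subset $P$ of $\C$ is \emph{$\varepsilon$-uniform} if
\[
\Bigl|\frac1{\#P}\sum_{y\in P}f(y)-\int_\C f\,dy\Bigr|<\varepsilon
\]
for every $1$-Lipschitz function $f:\C\to\R$. Taking for $f$ the distance to $P$ shows that $\#P>1/(4\varepsilon)$. An orbit segment \emph{issuing from} $y$ is a set of the form $\{y,Ty,\dots,T^ky\}$ or $\{y,T^{-1}y,\dots,T^{-k}y\}$.

\begin{proposition}\label{prop:twist}
Let $T$ be acyclic and balanced, without connections, and let $\varepsilon>0$. One can add finitely many bands to $T$, each untwisted and with both feet on one boundary circle of $K(T)$, so that the new system $T'$ is acyclic and every point of $\C$ has an $\varepsilon$-uniform $T'$-orbit segment issuing from it.
\end{proposition}

\begin{proof}
Choose the grid of Section \ref{s:bands} with $\delta=1/q<\varepsilon$, and put $w=\delta/2$. Let $L$ bound the number of points in an orbit of $T$.

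Divide each strip lengthwise into two \emph{half-strips} of width $w$, and assign one of them to each of the two passages of the walk in Lemma \ref{lem:euler}. This gives a cyclic sequence $A_1,\dots,A_p$ of transversely oriented half-strips, which together contain each of the $2q$ half-cells exactly once. The orientation defines a coordinate $x\in(0,w)$ on the half-cells of $A_j$, and $T$ preserves this coordinate. The top of $A_j$ and the bottom of $A_{j+1}$ lie on the same boundary circle and induce the same orientation on it. Hence any band from the first to the second which is a translation in $x$ is untwisted.

Let $N$ be a large even integer, to be fixed at the end, and put
\[
s=w/N,\qquad \eta=s/100 .
\]

\smallskip
\emph{The twisting bands.} For each $j$, add the band from the top of $A_j$ to the bottom of $A_{j+1}$ given by
\[
[s+\eta,\;w-\eta]\longrightarrow[\eta,\;w-s-\eta],\qquad x\mapsto x-s .
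\]
Joining the half-strips without the shift would produce an annulus foliated by closed leaves. The shift gives this annulus the twisting number $-ps$.

\smallskip
\emph{The auxiliary bands.} Let $M^+\subset\C$ be the union of
\begin{itemize}
\item the arcs $x\in[\eta/2,\eta]$ in the tops of the $A_j$, and
\item the closed $\eta/2$-neighborhoods of those points of $w\Z$ that lie in no upper foot of $T$.
\end{itemize}
Let $M^-$ be the union of
\begin{itemize}
\item the arcs $x\in[w-\eta,w-\eta/2]$ in the bottoms of the $A_j$, and
\item the closed $\eta/2$-neighborhoods of those points of $w\Z$ that lie in no lower foot of $T$.
\end{itemize}
Each component of $M^\pm$ is a closed arc within distance $\eta$ of a point of $w\Z$, so its length is at most $2\eta$.

The \emph{exit} of $A_j$ is the arc $x\in[3s/10,\,2s/5]$ in its top. The \emph{entrance} of $A_j$ is the arc $x\in[w-s/5,\,w-s/10]$ in its bottom. Both have length $10\eta$. The upper feet chosen so far, the set $M^+$ and the exits are pairwise disjoint. So are the lower feet chosen so far, the set $M^-$ and the entrances.

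Let $c$ be a boundary circle of $K(T)$. Since its flux is zero, it carries the same number $n_c$ of tops and of bottoms of half-strips. It therefore carries $n_c$ entrances and $n_c$ exits. Each top meets at most two components of $M^+$, so $c$ carries at most $2n_c$ components of $M^+$, and likewise of $M^-$. An entrance or an exit has room for two disjoint arcs of length $2\eta$. We can therefore add, with disjoint feet,
\begin{itemize}
\item a band from each component of $M^+$ into an entrance on the same circle, and
\item a band from a subarc of an exit on the same circle onto each component of $M^-$.
\end{itemize}
We choose each of these bands to be untwisted. This defines $T'$.

\smallskip
\emph{The system $T'$ is acyclic.} Put $d(y)=\dist(y,s\Z)$. The bands of $T$ and the twisting bands preserve $d$. We have $d\le s/100$ on $M^\pm$, $d\in[s/10,s/5]$ on the entrances, and $d\in[3s/10,2s/5]$ on the exits. An auxiliary band leads from the third of these ranges to the first, or from the first to the second. Hence an orbit crosses at most two auxiliary bands.

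An orbit segment without auxiliary bands crosses at most $N$ twisting bands, because each of them lowers $x$ by $s$. A segment using only bands of $T$ has at most $L$ points. So the orbits of $T'$ have bounded length.

\smallskip
\emph{Every point reaches the spiral.} A \emph{run of length $k$} is an orbit segment that traverses $k$ consecutive half-strips $A_j$ completely. A point of an entrance begins a run of length $N$, and a point of an exit ends one. We claim that every $y\in\C$ has an orbit segment issuing from it which consists of at most $L$ points followed by a run of length at least $N/2-1$. There are three cases.

Suppose that $\dist(y,w\Z)\geq\eta$. Then $y$ lies in a half-strip and has coordinate $x\in[\eta,w-\eta]$. If $x\geq w/2$, its forward orbit crosses at least $N/2-1$ twisting bands in succession. If $x\leq w/2$, its backward orbit does.

Suppose that $\eta/2\le\dist(y,w\Z)<\eta$. If $x\in[\eta/2,\eta]$, the forward orbit reaches $M^+$ at the top of the half-strip and then passes to an entrance. If $x\in[w-\eta,w-\eta/2]$, the backward orbit reaches $M^-$ and then passes to an exit.

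Suppose that $y$ is within $\eta/2$ of a point $z\in w\Z$. The points $z^\pm$ also belong to $w\Z$. The orbit of $y$ follows that of $z$ forward to $z^+$ and backward to $z^-$, at the same distance. By (\ref{eq:free}) it reaches $M^+$ in the forward direction or $M^-$ in the backward direction, and we conclude as in the second case. This proves the claim.

\smallskip
Any $p$ consecutive half-strips contain each half-cell exactly once. So in the segment given by the claim, all but at most $L+2q$ points are distributed equally among the half-cells. The segment has at least $N/2-1$ points. For a $1$-Lipschitz function, the average over the segment therefore differs from the integral by at most
\[
w+\frac{L+2q}{N/2-1}.
\]
Since $w<\varepsilon/2$, this is less than $\varepsilon$ when $N$ is large.
\end{proof}

\section{Prescribing the Topology}\label{s:topology}

Suppose that $T_0,T_1,\dots$ are band systems, each obtained from the preceding one by widening it and then adding bands. Let $K_n=K(T_n)$, built with $r=1-2^{-n-1}$. Then $K_n$ embeds isometrically in the interior of $K_{n+1}$, and $K_{n+1}$ is obtained from $K_n$ by adding a collar and attaching the new bands. The union
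\[
\Sigma=\bigcup_n K_n
\]
is a connected surface without boundary. It has a flat structure of area at most $3$. Every vertical leaf meets $\C$, and the first return map to $\C$ is $T_\infty=\bigcup_n T_n$.

Call a compact connected subsurface $F$ of a non-compact surface $S$ \emph{clean} if each component of its complement has non-compact closure and connected boundary. Every compact set lies in the interior of a clean subsurface. Indeed, take a compact connected subsurface containing the set in its interior, and add to it the relatively compact complementary components. Then, within each remaining component, join the boundary circles to one another by strips. This does not disconnect the component.

\begin{proposition}\label{prop:exhaust}
Let $S$ be a surface of infinite genus without planar ends. There is a sequence $(T_n)$ as above such that $\Sigma$ is homeomorphic to $S$ and, for each $n\geq1$, every point of $\C$ has a $(1/n)$-uniform $T_n$-orbit segment issuing from it.
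\end{proposition}

\begin{proof}
Fix compact sets $E_1\subset E_2\subset\cdots$ whose interiors cover $S$. We construct acyclic balanced systems $T_n$, clean subsurfaces $F_n$ with $E_n\subset F_n$ for $n\geq1$, and homeomorphisms $\varphi_n:K_n\to F_n$, each extending the preceding one. Their union is then a homeomorphism $\Sigma\to S$.

Let $T_0$ consist of one band $[0,1/4]\to[1/2,3/4]$, which is a flip if and only if $S$ is non-orientable. It is acyclic. The surface $K_0$ is a Klein bottle or a torus with one hole. It has a single boundary circle, so $T_0$ is balanced. Since $S$ has infinite genus, it contains a subsurface $F_0$ homeomorphic to $K_0$, and $F_0$ is clean because its boundary is connected.

Suppose that $T_n$, $F_n$ and $\varphi_n$ have been constructed. By Lemma \ref{lem:widen}, widen $T_n$ to an acyclic balanced system without connections. Apply Proposition \ref{prop:twist} to it with $\varepsilon=1/(n+1)$. The uniform orbit segments so obtained are not affected by adding further bands, and the rest of the proof only adjusts the topology.

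For each boundary circle $c$ of $K_n$, let $P_c$ be the union of the collar added along $c$ with the new bands attached to it. This is a compact connected surface, and it is orientable because the new bands are untwisted. Its boundary consists of $c$ and of some \emph{outer} circles. Each new band removes equal lengths from the upper and the lower free arcs, so the fluxes of the outer circles of $P_c$ add up to zero. We now enlarge $P_c$ by means of Lemma \ref{lem:small}, which keeps the system acyclic, and we keep the same name for it.

As long as $P_c$ has two or more outer circles, join two of them by a band, chosen so that $P_c$ remains orientable. At the end $P_c$ has a single outer circle, of flux zero. Let $h_c$ be the genus of $P_c$.

Let $U_c$ be the closure of the component of $S\setminus F_n$ bounded by $\varphi_n(c)$. It is non-compact and $S$ has no planar end, so $U_c$ has infinite genus. Choose a clean subsurface $F_{n+1}$ containing $F_n\cup E_{n+1}$ in its interior, so large that each surface
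\[
Q_c=U_c\cap F_{n+1}
\]
has genus $g_c>2h_c$. The surface $Q_c$ is connected, since $U_c$ is connected and each component of $U_c\setminus Q_c$ has connected boundary. Its boundary consists of $\varphi_n(c)$ and of $b_c\geq1$ further circles.

If $Q_c$ is non-orientable, attach $g_c-2h_c$ twisted bands to the outer circle of $P_c$. If $Q_c$ is orientable, repeat the following $g_c-h_c$ times: divide the outer circle by an untwisted band, and join the two resulting circles by a band that preserves orientability. In both cases $P_c$ now has the genus and the orientability of $Q_c$. It still has a single outer circle, whose flux is therefore zero. Finally apply Lemma \ref{lem:small}(ii) $b_c-1$ times. This does not change the genus or the orientability, and it leaves $b_c$ outer circles, all of flux zero.

Let $T_{n+1}$ be the resulting system. It is acyclic and balanced, and $K_{n+1}$ is the union of $K_n$ and the surfaces $P_c$. By the classification of compact surfaces, there is a homeomorphism $P_c\to Q_c$ taking $c$ to $\varphi_n(c)$. A compact surface has a self-homeomorphism reversing any given boundary circle, so we may assume that this homeomorphism agrees with $\varphi_n$ on $c$. These maps extend $\varphi_n$ to the required $\varphi_{n+1}$.
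\end{proof}

\section{Minimality and Unique Ergodicity}\label{s:ergodic}

Let $\Sigma$ and $T_\infty$ be given by Proposition \ref{prop:exhaust}. Every orbit of $T_\infty$ contains a $(1/n)$-uniform set for every $n$. Applying the definition to the distance from the orbit shows that the orbit is dense in $\C$. Every leaf of $\Sigma$ meets $\C$, and every open subset of $\Sigma$ flows onto a set containing an open arc of $\C$. Hence \emph{every vertical leaf of $\Sigma$ is dense}.

We state the next lemma in a form that will also serve in the appendices. A measure $\mu$ is invariant under a partially defined injection $R$ if $\mu(RA)=\mu(A)$ for every Borel subset $A$ of the domain of $R$.

\begin{lemma}\label{lem:ue}
Let $R$ be a restriction of $T_\infty$ to a Borel set, and suppose that every orbit of $R$ in $\C$ is infinite. Let $\mu$ be a finite $R$-invariant measure on $\C$. Then, for $\mu$-almost every point, both half-orbits are infinite and are equidistributed with respect to Lebesgue measure. Moreover, $\mu$ is a multiple of Lebesgue measure.
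\end{lemma}

\begin{proof}
Let $D$ be the set where $R$ is undefined. Its points have infinite backward orbits, so the sets $R^{-k}D$, for $k\geq0$, are disjoint and all have the same measure. Hence $\mu(D)=0$. The same argument applies to $R^{-1}$. So almost every $R$-orbit is infinite in both directions, and it then coincides with a $T_\infty$-orbit.

Let $f$ be Lipschitz. By Birkhoff's theorem, the forward and the backward averages of $f$ converge almost everywhere to the same function $f^*$, and $\int f^*d\mu=\int f\,d\mu$. Every point has a $(1/n)$-uniform segment issuing from it for every $n$, and the lengths of these segments tend to infinity. Infinitely many of them go in the same direction. Hence $f^*=\int f\,dy$ almost everywhere. Both assertions follow by letting $f$ run through a countable set of Lipschitz functions that is dense among the continuous ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fol} when $S$ has no planar ends]
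Identify $S$ with $\Sigma$. Its area is finite and all its leaves are dense. A locally finite invariant transverse measure is determined by its restriction to the compact transversal $\C$, since $\C$ meets every leaf. This restriction is finite and $T_\infty$-invariant. By Lemma \ref{lem:ue}, it is a multiple of Lebesgue measure.
\end{proof}

The general case of Theorem \ref{thm:fol} is proved in Appendix \ref{app:planar}, and Theorem \ref{thm:flow} is deduced from it in Appendix \ref{app:time}.

\section{Applications and Perspectives}\label{s:apps}

The induction in Section \ref{s:topology} can start from any acyclic balanced system $T$ for which $K(T)$ is homeomorphic to a clean subsurface of $S$. So, when $S$ has no planar ends, every such foliated piece extends to a minimal foliation of $S$. Neither hypothesis on $T$ can be dropped. A periodic point is a closed leaf. A non-zero flux through a separating circle would carry area from one side of the circle to the other at a constant rate, which is impossible when the area is finite and almost every leaf is complete.

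Our flows are uniquely ergodic because every leaf is made to follow the same curve. It would be interesting to know which ergodic flows can be modeled by a minimal flow on a \emph{given} non-orientable surface of infinite genus, in the spirit of \cite{AOW,LT}. One may also ask for the full list of surfaces that carry a minimal homeomorphism. Corollary \ref{cor:diffeo} reduces this question to finite genus, where there are obstructions such as the theorem of Le Calvez and Yoccoz \cite{LY} that a sphere with finitely many punctures carries none.

\appendix

\section{Planar ends}\label{app:planar}

Let $S$ be any surface of infinite genus, and let $F_1\subset F_2\subset\cdots$ be an exhaustion of $S$ by clean subsurfaces, each in the interior of the next. Among the closures of the complementary components of all the $F_n$, let $U_1,U_2,\dots$ be the maximal planar ones. They are pairwise disjoint.

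By the classification of planar surfaces \cite{Richards}, each $U_i$ is homeomorphic to $D_i\setminus Z_i$, where $D_i$ is a closed disk and $Z_i$ is a compact totally disconnected subset of its interior. Replacing each $U_i$ by $D_i$ gives a surface $S_0$ of infinite genus in which the disks $D_i$ form a locally finite family. Every end of $S_0$ is determined by a nested sequence of non-planar complementary components, so $S_0$ has no planar end. We identify $S_0$ with the flat surface $\Sigma$ of Proposition \ref{prop:exhaust}.

Any two homeomorphic compact totally disconnected subsets of the interior of a disk are exchanged by a homeomorphism of the disk that fixes the boundary \cite[Chapter 13]{Moise}. So we are free to replace $Z_i$ by any homeomorphic subset of the interior of $D_i$. We choose it by means of the following theorem.

\begin{theorem}[Mycielski \cite{Mycielski}]
Let $W$ be a complete separable metric space without isolated points, let $\mathcal R\subset W\times W$ be meager, and let $O_1,O_2,\dots$ be non-empty open sets. There are pairwise disjoint Cantor sets $G_i\subset O_i$ such that no pair of distinct points of $\bigcup_i G_i$ belongs to $\mathcal R$.
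\end{theorem}

Let $\Omega$ be the set of points of $\Sigma\setminus\C$ both of whose half-leaves are dense. The condition that a half-leaf meets a given open set is open, so $\Omega$ is a $G_\delta$ set. It has full area, by Lemma \ref{lem:ue} applied to $T_\infty$ and Lebesgue measure. So its complement is meager.

Let $\mathcal R$ be the set of pairs $(z,z')$ such that $z\notin\Omega$ or $z,z'$ lie on the same leaf. The pairs on the same leaf form a countable union of compact sets of measure zero in $\Sigma\times\Sigma$. Hence $\mathcal R$ is meager. Apply Mycielski's theorem with $O_i$ the interior of $D_i$. Every compact totally disconnected metrizable space embeds in a Cantor set, so we may assume that $Z_i\subset G_i$.

The set $Z=\bigcup_i Z_i$ is closed, it is contained in $\Omega$, and it meets each leaf at most once. The surface $S$ is homeomorphic to $\Sigma\setminus Z$, and we give it the induced flat structure, which has finite area. A leaf of $S$ is either a whole leaf of $\Sigma$ or a half-leaf issuing from a point of $\Omega$. In both cases it is dense.

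The circle $\C$ is a compact transversal in $S$. Its first return map $R$ is a restriction of $T_\infty$ to an open set, and every orbit of $R$ is dense, hence infinite. Lemma \ref{lem:ue} gives uniqueness of the transverse measure, exactly as in Section \ref{s:ergodic}. This completes the proof of Theorem \ref{thm:fol}.

\section{Completeness of the flow}\label{app:time}

Give $S$ the flat structure just constructed. Its atlas is real-analytic, and the vertical field $Y$ preserves the flat area $dA$. The field $Y$ is not complete, so we slow it down.

Let $B$ be the set of points at which the open forward half-leaf or the open backward half-leaf misses $\C$. Its complement is open because $\C$ is a transversal, so $B$ is closed. Each point of $B$ lies on a leaf whose $R$-orbit is finite in one direction. By Lemma \ref{lem:ue}, $B$ has area zero.

Let $h:S\to[0,\infty)$ be a proper smooth function. The measure $|Yh|\,dA$ is locally finite and vanishes on $B$, so $B$ has an open neighborhood $V$ of finite measure. Choose a continuous function $\psi:S\to[0,1]$ equal to $1$ on $B$ and to $0$ outside $V$. Then
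\[
g_0=1+\psi\,|Yh|
\]
is continuous and integrable. On a real-analytic manifold, continuous functions can be uniformly approximated by real-analytic ones (Whitney and Grauert; see \cite[Chapter 2, \S5]{Hirsch}). So there is a real-analytic function $g$ with $g_0<g<g_0+1$. Put
\[
X=Y/g,\qquad m=g\,dA .
\]
The measure $m$ is finite and is preserved by $X$.

Suppose that a half-orbit of $X$ has finite lifetime. Then it leaves every compact set. Since $g\geq1$, it has finite flat length. Consecutive visits to $\C$ are at flat distance $3$ along the leaf, so the half-orbit eventually stays in $B$. There we have $|Xh|\le1$, so $h$ remains bounded along it. This contradicts the properness of $h$. Hence $X$ is complete.

The orbits of $X$ are the vertical leaves, so they are all dense. In each flow box, a locally finite measure invariant under the flow is the product of time with a transverse measure, and these transverse measures are invariant under holonomy. By Theorem \ref{thm:fol}, such a measure is a multiple of $m$. This proves Theorem \ref{thm:flow}.

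\end{document}
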